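\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{When Strain Control Predicts the Response of a Model Glass Under Stress Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The yielding of an amorphous solid under an imposed stress is commonly inferred from athermal simulations at imposed strain, on the grounds that the same saddle-node bifurcations govern both. Here we determine when this inference is valid. We consider $N$ regions with generic multidimensional energy landscapes, coupled through the strain of the box, and assume neither monotone interactions nor monotone relaxation. The main conclusion is that a rising strain-controlled curve is not enough. What matters is whether the elastic modulus exceeds the stress released per unit strain by the downward jumps alone. While it does, we prove that the two protocols agree, sample by sample, to within $O(\ln N/N)$, uniformly in the friction of the box. If all the jumps are downward, the first macroscopic burst occurs exactly at the first stress peak. The criterion is sharp. We construct smooth samples whose strain-controlled curve is arbitrarily close to a rising straight line, and which nevertheless burst under an arbitrarily small stress. Finally we treat a general interacting sample in a strongly damped box, and obtain its yield stress and failure time from its strain-controlled curve.
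\end{abstract}
\maketitle

\section{Introduction}

An amorphous solid that is strained slowly at zero temperature follows a local minimum of its energy until this minimum collides with a saddle, and then falls into another one \cite{ML99,ML06}. Repeating this process gives the serrated curve of the athermal quasistatic (AQS) protocol. Dailidonis, Ilyin, Mishra and Procaccia \cite{DIMP14} simulated a glass at imposed stress instead. They concluded that the same saddle-nodes are at work, so that strain control can be used to predict stress control. Later simulations indicated that at low temperature the yielding sample follows the AQS path \cite{Y15}. The local picture has been refined too: the shear modulus vanishes, and stability under stress control is lost, slightly before the Hessian becomes singular \cite{ML06,DIMP15}. The two protocols continue to be compared numerically \cite{HF26}.

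A common type of bifurcation does not by itself imply a common stress-strain curve. Under stress control the strain moves during every event and can trigger further events, which then overlap in time. The exact treatments known to us avoid this difficulty in one of two ways. Either the dynamics preserves an ordering, as in the no-passing rule \cite{M92}, or the elements are scalar threshold or bistable units, as in fiber bundles \cite{HH92}, bistable chains \cite{PT02} and mean-field elastoplastic models \cite{PGW18}. A rearranging region of a glass has many coordinates with couplings of both signs. Its stress can overshoot during an event, and the event can even end with a higher stress than it began with.

In this paper we allow all of these effects, and find a sharp criterion for the validity of the inference proposed in Ref.~\cite{DIMP14}. The protocols are defined in Sect.~\ref{protocol}. Section~\ref{model} presents the model and the main results. We show that the slow passage through a saddle-node spreads the triggered events in time, so that their transients cannot add up. This proves the equivalence of the protocols as long as the stress drops are subcritical. We then show that stress rises, which can cancel the drops exactly under strain control, need not give any protection under stress control. In Sect.~\ref{friction} we turn to a general interacting sample in a slow box and compute its failure time. Section~\ref{summary} summarizes the results and their limits.

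\section{Mechanics of loaded systems}
\label{protocol}

Consider a sample of volume $V$ with internal coordinates $x$, shear strain $\gamma$ and smooth energy $U(x,\gamma)$. Its internal stress is $\sigma^{int}=V^{-1}\partial_\gamma U$. At zero temperature and external stress $\sigma$ it descends the enthalpy $G=U-V\sigma\gamma$ according to
\begin{equation}
\dot x=-m\nabla_xU,\qquad \eta\dot\gamma=\sigma-\sigma^{int},
\label{dyn}
\end{equation}
where $m>0$ is a mobility and $\eta>0$ is the friction of the box. Under strain control the second equation is dropped and $\gamma$ is raised infinitely slowly. Under quasistatic stress control $\sigma$ is raised in steps of at most $\Delta\sigma$, each followed by a complete relaxation. As is customary, we assume that each relaxation converges to a local minimum of $G$.

We call the strain-controlled path of a smooth landscape $W(x,p)$, as the strain $p$ crosses a compact interval, its \emph{route}. We always assume the generic situation:
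\begin{enumerate}
\item The route consists of finitely many branches of nondegenerate minima.
\item Every branch but the last ends at a saddle-node, or fold, at a strain $p_j$. There the Hessian has a simple zero eigenvalue with eigenvector $\psi$, its other eigenvalues are positive, and $\partial_\psi^3W$ and $\partial_\psi\partial_pW$ are nonzero.
\item The unique trajectory that leaves the fold at $p=p_j$ converges to a nondegenerate minimum. This minimum starts the next branch, which therefore also extends slightly below $p_j$.
\end{enumerate}
Along the route we write $s(p)=\partial_pW$ for the stress, and
\begin{equation}
\Delta_j=s(p_j^-)-s(p_j^+)
\end{equation}
for its jumps. An event is a \emph{drop} if $\Delta_j>0$ and a \emph{rise} if $\Delta_j<0$. Nothing is assumed about the stress during an event.

\section{The model and its response}
\label{model}

The sample consists of $N$ regions in an elastic matrix of modulus $B>0$. With $V=N$ its energy is
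\begin{equation}
U=\tfrac12NB\gamma^2+\sum_{a=1}^NW_{k_a}(x_a,\gamma-\theta_a).
\label{U}
\end{equation}
Each region belongs to one of finitely many kinds $k$. A kind has its own landscape $W_k$, of any dimension, and its own mobility. The pre-strains $\theta_a$ of kind $k$ have a bounded density $\pi_k$ of bounded support, with $\sum_k\int\pi_k=1$. The routes cover all the strains that occur, and loading starts at $\gamma=0$ with every region on its route.

Under strain control the regions are independent, and the stress is
\begin{equation}
\Sigma_N(\gamma)=B\gamma+\frac1N\sum_as_{k_a}(\gamma-\theta_a).
\end{equation}
Let $\Sigma$ be the average of $\Sigma_N$ over the densities $\pi_k$. Its slope is, almost everywhere,
\begin{equation}
\Sigma'=\mu-R_++R_-,
\label{slope}
\end{equation}
where
\begin{align}
\mu(\gamma)&=B+\sum_k\int s_k'(\gamma-\theta)\,\pi_k(\theta)\,d\theta,\\
R_\pm(\gamma)&=\sum_{k,j}\max(\pm\Delta_{kj},0)\,\pi_k(\gamma-p_{kj}).
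\end{align}
Here $s_k'$ is the derivative along the branches. It is integrable, so the elastic modulus $\mu$ is continuous. The rates $R_+$ and $R_-$ are the total drop and the total rise per unit strain. All three are strain-controlled observables.

We need one property of the disorder. We call a sample $(\epsilon,\delta)$-regular if, for each kind and each interval $I$ of length $|I|\ge\epsilon\delta$,
\begin{equation}
\Big|\frac{\#\{a:k_a=k,\ \theta_a\in I\}}{N}-\int_I\pi_k\Big|\le\epsilon|I|.
\label{reg}
\end{equation}
Independent regions satisfy this, with probability tending to one, once $\delta\ge C_\epsilon\ln N/N$. To see it, apply Bernstein's inequality to each cell of a grid whose spacing is a small multiple of $\epsilon^2\delta$, and take a union bound over the $O(N)$ cells.

\medskip\noindent{\bf Result 1.} \emph{Suppose that
\begin{equation}
\mu-R_+\ge c_0>0
\label{crit}
\end{equation}
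almost everywhere on an open interval containing $[0,\gamma_1]$. There are constants $\epsilon,\delta_0,C>0$, independent of $N$ and $\eta$, with the following property. Let the sample be $(\epsilon,\delta)$-regular with $\delta\le\delta_0$, and let $\Delta\sigma\le\epsilon\delta$. Then, until a step ends beyond $\gamma_1$, the strain moves by at most $C\delta$ during each step. At the end of each step all but $CN\delta$ regions are exactly in the state that they have under strain control at the same strain, and}
\begin{equation}
|\sigma-\Sigma_N(\gamma)|\le C\delta .
\label{main}
\end{equation}

For independent regions we may take $\delta$ proportional to $\Delta\sigma+\ln N/N$. With small enough steps the two protocols then differ in only $O(\ln N)$ regions, and the error in Eq.~(\ref{main}) is far below the $N^{-1/2}$ variation between samples. The next two subsections prove Result 1.

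\subsection{A single region under a small signal}
\label{single}

Let a region start at rest on one of its branches, at a strain distance $z\ge0$ from the end of that branch. On the last branch we put $z=1$. Its strain then changes by a continuous signal $y(t)$ with $y(0)=0$ and
\begin{equation}
-A\delta\le y(t)\le\delta ,
\label{window}
\end{equation}
where $A\ge1$ is fixed below. The speed of $y$ is arbitrary. The constants $c,C>0$ do not depend on $N$, $\eta$, $\delta$, or on the parameters $d,\epsilon,L$ used below, unless a subscript says so. We always take $\delta$ small after these parameters have been fixed.

\subsubsection{Away from the fold}

Along a branch the Hessian $H$ is at least $c\sqrt z$, and $|s'|\le C/\sqrt z$. Let $e=x(t)-x(0)$. As long as $|e|$ and $A\delta$ are below a small multiple of $\sqrt z$,
\begin{equation}
\frac{d|e|}{dt}\le-c\sqrt z\,|e|+C\delta .
\end{equation}
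Hence there is a constant $K\ge2$ such that a region with $z\ge K\delta$ stays near its branch forever, with
\begin{equation}
|e|+|s(t)-s(0)|\le C\delta/\sqrt z .
\label{mid}
\end{equation}

For $z\ge d$, with $d>0$ fixed, we can linearize. The remainder is a forcing of size $C_d\delta^2$ in a stable linear equation. With $\Xi=\nabla\partial_pW$ this gives, uniformly in time,
\begin{align}
s(t)-s(0)={}&W_{pp}\,y(t)-\int_0^tM(t-t')\,y(t')\,dt'\nonumber\\
&+O(C_d\delta^2),
\label{lin}
\end{align}
where $M(t)=m\,\Xi\cdot e^{-mHt}\Xi$. Since $H$ is symmetric, $M\ge0$ whatever the signs of the couplings. Also $W_{pp}-\int_0^\infty M=s'$.

\subsubsection{Near the fold}

Now let $z<K\delta$. Given $\epsilon>0$, we show that for a large $L$ and small $\delta$ the following hold.

(a) The region passes, in order, through at most three stages. It \emph{waits} within $C_L\sqrt\delta$ of the fold. It is then \emph{in transit}, with bounded stress, for a time of at most $3/(L\sqrt\delta)$. After that it has \emph{arrived}: it stays near the next minimum, with a stress within $\epsilon$ of $s(p_j^+)$.

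(b) If $z\ge(1+\epsilon)\delta$, the region waits forever.

(c) Take two regions of one kind that approach the same fold under the same signal. If their values of $z$ differ by at least $\epsilon\delta$, they are never in transit together.

\emph{Proof of (a).} Put the fold at the origin, so that $p=y-z$. Let $q$ be the suitably scaled coordinate along $\psi$, and let $u$ be the transverse coordinates. Taylor expansion gives
\begin{align}
\dot q&=\alpha p+q^2+O\big(v(v+|q|)+|q|^3\big),\label{q}\\
\frac{d|u|}{dt}&\le-c|u|+C(|p|+q^2),\label{u}
\end{align}
with $\alpha>0$ and $v=|p|+|u|$. Initially $|u|\le C\delta$. We say that the region waits until $|q|$ reaches $L\sqrt\delta$. During this stage Eq.~(\ref{u}) gives $|u|\le CL^2\delta$. In the variables
\begin{equation}
Q=q/\sqrt\delta,\qquad \tau=\sqrt\delta\,t,\qquad \zeta=z/\delta,
\end{equation}
Eq.~(\ref{q}) becomes
\begin{equation}
Q'=Q^2+h,\quad h=\alpha\Big(\frac y\delta-\zeta\Big)+O(C_L\sqrt\delta).
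\label{ric}
\end{equation}
The initial value is $Q(0)=-\sqrt{\alpha\zeta}+O(\sqrt\delta)\le0$. We have $|h|\le h_0\equiv\alpha(A+K)+1$. Put $Q_*=\sqrt{2h_0}$ and take $L\ge2Q_*$. Then $Q'>0$ at $Q=-L$, so waiting can end only at $Q=L$.

At that moment $|u|\le C_1q^2$, with $C_1$ a large constant independent of $L$. While this bound holds and $L\sqrt\delta\le q\le\rho$, for a small fixed $\rho$, Eq.~(\ref{q}) gives
\begin{equation}
q^2/2\le\dot q\le2q^2 .
\end{equation}
As $q$ increases, Eq.~(\ref{u}) preserves the bound on $u$. Thus $q$ reaches $\rho$ within a time $2/(L\sqrt\delta)$.

Shift the time so that $q=\rho$ at $t=0$, and let $\delta\to0$. Any limit of these trajectories solves the equations with $p=0$ for all $t\le0$, and tends to the fold as $t\to-\infty$. It is therefore the unique outgoing trajectory of Sect.~\ref{protocol}. By continuous dependence, within a further time $C_\epsilon$ the region enters a small ball around the next minimum, in which the stress is within $\epsilon$ of $s(p_j^+)$. This ball is invariant for small $\delta$. Finally $C_\epsilon\le1/(L\sqrt\delta)$ for small $\delta$, which proves (a).

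\emph{Proof of (b).} Here $h<0$ at all times, so $Q$ cannot cross zero.

\emph{Proof of (c).} We use the Pr\"ufer angle $\phi=\arctan Q$, familiar for saddle-nodes from Ref.~\cite{EK86}. It obeys
\begin{equation}
\phi'=\sin^2\phi+h\cos^2\phi,\qquad|\phi'|\le\Lambda\equiv1+h_0 .
\end{equation}
Let $\zeta_2-\zeta_1\ge\epsilon$ and $\chi=\phi_1-\phi_2$. For small $\delta$ we have $\chi(0)>0$ and $h_1-h_2\ge\alpha\epsilon/2$. While both regions wait,
\begin{align}
\chi'&=(1-h_1)(\sin^2\phi_1-\sin^2\phi_2)+(h_1-h_2)\cos^2\phi_2\nonumber\\
&\ge-\Lambda|\chi|+\tfrac12\alpha\epsilon\cos^2\phi_2 .
\label{gap}
\end{align}
So $\chi$ stays positive and region 1 leaves first. Suppose that both leave, at times $\tau_1\le\tau_2$. Let $\tau_*$ be the time at which $Q_2$ first equals $Q_*$, and put $\phi_*=\arctan Q_*$. For $Q\ge Q_*$ we have $\phi'\ge1/4$, so $\tau_2-\tau_*\le\pi$.

If $\tau_1\le\tau_*$, then
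\[
\tau_2-\tau_1\ge(\arctan2Q_*-\phi_*)/\Lambda .
\]
Suppose instead that $\tau_1>\tau_*$. Since $\phi_2(0)\le0$, an interval of length $\phi_*/\Lambda$ precedes $\tau_*$, and on it $0\le\phi_2\le\phi_*$. Integrating Eq.~(\ref{gap}) over this interval gives $\chi(\tau_*)\ge c\epsilon$, and then $\chi(\tau_1)\ge c\epsilon e^{-\pi\Lambda}$. Region 2 needs at least the time $\chi(\tau_1)/\Lambda$ to cover this angle.

In both cases $\tau_2-\tau_1\ge c_1\epsilon$, with $c_1$ independent of $L$. A transit lasts at most $3/L$ in the time $\tau$, so any $L>3/(c_1\epsilon)$ proves (c).

Property (c) is where the saddle-node is essential. The delay before an event is of order $\delta^{-1/2}$, and it spreads the triggered events over times much longer than their duration.

\subsection{Agreement of the two protocols}
\label{agree}

Fix $A=1+2\sup R_-/c_0$. Let $\gamma_L$ be the largest strain at which a step has ended so far, counting the initial state. We prove two statements by induction over the steps.

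(I) Every region is on the branch that it has under strain control at $\gamma_L$, except that a region whose next fold lies in $[\gamma_L,\gamma_L+2\delta]$ may be one branch ahead.

(II) The present strain satisfies $\gamma_L-\gamma\le C_2\delta$, with $C_2\ge1$ a constant found below.

\subsubsection{One step}

Start a step at the strain $\gamma_0$, and put $y=\gamma-\gamma_0$. As long as Eq.~(\ref{window}) holds, Subsect.~\ref{single} applies to every region. Inserting Eq.~(\ref{lin}) for the regions with $z\ge d$ into Eq.~(\ref{dyn}) gives
\begin{equation}
\eta\dot y+\mu_\infty y-\int_0^t\bar M(t-t')\,y(t')\,dt'=f(t).
\label{box}
\end{equation}
Here $\bar M=N^{-1}\sum_{z\ge d}M_a\ge0$ and $\mu_\infty=B+N^{-1}\sum_{z\ge d}W_{pp}$, so that
\begin{equation}
\mu_d\equiv\mu_\infty-\int_0^\infty\bar M=B+\frac1N\sum_{z\ge d}s_a' .
\end{equation}
The force $f$ is the stress increment, minus $N^{-1}\sum_{z<d}[s_a(t)-s_a(0)]$, plus $O(C_d\delta^2)$.

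We first compare $\mu_d$ with $\mu(\gamma_0)$. The range $z<d$ contributes at most $C\sqrt d$ to $\mu$. In the remaining range $s'$ is piecewise smooth and bounded by $C/\sqrt d$. By Eq.~(\ref{reg}), replacing the sum by an integral costs $C\epsilon/\sqrt d+o(1)$, where $o(1)$ vanishes with $\delta$. By (I) and (II) only a fraction $O(\delta)$ of the regions are off their routes, which costs another $o(1)$.

We next estimate $f$. By Eq.~(\ref{reg}), the fraction of regions with $z$ in an interval $I$ is at most $C|I|$ when $|I|\ge\epsilon\delta$. There are four groups.
\begin{enumerate}
\item Regions with $K\delta\le z<d$ contribute at most $C\delta\sqrt d$, by summing Eq.~(\ref{mid}) over intervals of length $\delta$.
\item Waiting regions form a fraction $O(\delta)$ and contribute $O(C_L\delta^{3/2})$.
\item Regions in transit form a fraction $O(\epsilon\delta)$ at every instant, by (c). They contribute $O(\epsilon\delta)$.
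\item Each region that has arrived contributes $[\Delta_a+O(\epsilon)]/N$. By (b) its fold lies in $[\gamma_0,\gamma_0+(1+\epsilon)\delta]$. By Eq.~(\ref{reg}) their total lies between $-\int R_-$ and $\int R_+$, taken over $[\gamma_0,\gamma_0+\delta]$, up to $O(\epsilon\delta)$.
\end{enumerate}
Choose first $d$, then $\epsilon$, then $L$ and finally $\delta_0$, so that all the errors are small. Using $\Delta\sigma\le\epsilon\delta$, Eq.~(\ref{crit}) and the continuity of $\mu$, we obtain
\begin{gather}
\mu_d\ge\mu(\gamma_0)-c_0/4\ge3c_0/4,\label{mud}\\
-\Big(\sup R_-+\frac{c_0}4\Big)\delta\le f\le\Big(\mu(\gamma_0)-\frac{3c_0}4\Big)\delta .
\end{gather}
In particular $-\mu_dA\delta<f<\mu_d\delta$.

Suppose now that $y$ reaches a boundary of the window (\ref{window}) for the first time. At the upper boundary $\dot y\ge0$, but Eq.~(\ref{box}) and $\bar M\ge0$ give
\begin{equation}
\eta\dot y\le f-\mu_d\delta<0 .
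\end{equation}
At the lower boundary $\dot y\le0$, but $\eta\dot y\ge f+\mu_dA\delta>0$. Both are contradictions, so Eq.~(\ref{window}) holds throughout the step, for any $\eta$. The comparison of released stress with elastic stiffness is the familiar one for fiber bundles \cite{HH92}. Property (c) and the sign of $\bar M$ are what make it valid for the full dynamics.

\subsubsection{The induction}

The step ends in a local minimum, so each region ends on its old branch or on the next one. A branch does not exist beyond its fold. By (b), the newly crossed folds lie below $\gamma_0+2\delta\le\gamma_L+2\delta$. This proves (I) for the updated $\gamma_L$.

For (II), let $\ell=\gamma_L-\gamma$ after the step. We know that $\ell\le(C_2+A)\delta$, and we may suppose that $\ell\ge\delta$. Compare the present state with the state in which $\gamma_L$ was attained, under a stress $\sigma_L\le\sigma$, and measure $z$ from the latter.

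By (I), a fraction of at most $C\delta$ of the regions have changed branch, with $C$ independent of $C_2$. The others have been unloaded along their branches by $\ell$. By Eq.~(\ref{mud}), the matrix and the regions with $z\ge d$ lower the stress by at least $[3c_0/4-o(1)]\ell$. A region with $z<d$ changes its stress by at most $C\ell/\sqrt{z+\ell}$, and these changes contribute at most $C\ell\sqrt d$. For small $d$ we find
\begin{equation}
0\ge\sigma_L-\sigma\ge\tfrac12c_0\ell-C\delta .
\end{equation}
This is (II), with $C_2=\max(1,2C/c_0)$.

By (I) and (II), the regions off their routes at the strain $\gamma$ have folds in an interval of length $(C_2+2)\delta$. There are at most $CN\delta$ of them and their stresses are bounded. This gives Eq.~(\ref{main}) and completes the proof of Result 1.

\subsection{The stress peak}

If all the events are drops, Eq.~(\ref{slope}) turns the criterion (\ref{crit}) into $\Sigma'\ge c_0$. In this case the prediction holds all the way to the peak.

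\medskip\noindent{\bf Result 2.} \emph{Let the regions be independent and all $\Delta_{kj}>0$. Suppose that Eq.~(\ref{crit}) holds, with some $c_0$, for each $\gamma_1<\gamma_{_Y}$, and that $\Sigma\le\sigma_{_Y}\equiv\Sigma(\gamma_{_Y})$ near $\gamma_{_Y}$. Let $N\to\infty$ and $\Delta\sigma\to0$, in any order and for any $\eta$. Then, in probability, the strain tends to $\Sigma^{-1}(\sigma)$ for $\sigma<\sigma_{_Y}$. Having approached $\gamma_{_Y}$, it moves a fixed distance $w>0$ away from it before the stress exceeds $\sigma_{_Y}+o(1)$.}
\medskip

The functions $s_k$ have bounded variation, so $\Sigma_N\to\Sigma$ uniformly by the Glivenko--Cantelli theorem. The first claim now follows from Result 1.

For the second, load the sample to within $w/2$ of $\gamma_{_Y}$, and apply Subsect.~\ref{single} with $\delta=2w$, where $w$ is small and fixed. The trapping bounds behind Eq.~(\ref{mid}) and (a) persist over any number of steps. So as long as $|\gamma-\gamma_{_Y}|\le w$, each region ends each step either on its route, or one branch ahead and within $Cw$ of the fold that it crossed. Since all the jumps are drops, being ahead lowers its stress when $w$ is small. Every such equilibrium therefore has
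\begin{equation}
\sigma\le\Sigma_N(\gamma)\le\sigma_{_Y}+o(1).
\end{equation}
At any larger stress the strain must have left the interval, which proves the claim.

\subsection{A sample that bursts on a rising curve}
\label{burst}

One might expect that $\Sigma'>0$ is sufficient in general, since by Eq.~(\ref{slope}) the rises compensate for the drops. This is false.

\medskip\noindent{\bf Result 3.} \emph{Fix $\eta>0$, $\theta_0>0$ and $R>B>\kappa>0$. There is a sample with two kinds of regions for which $R_+=R_-=R$ on $[\theta_0,\theta_0+1]$, both vanish elsewhere, and}
\[
B-\kappa\le\Sigma'=\mu\le B .
\]
\emph{For every even $N$ and every $\Delta\sigma$, its strain runs from at most $\theta_0$ to $\theta_0+1$ in a single step, at a stress}
\begin{equation}
\sigma\le B\theta_0+\kappa\sqrt{1+\theta_0}+\Delta\sigma .
\label{early}
\end{equation}

The ratio $R_+/\mu$ can be arbitrarily close to one, so the criterion (\ref{crit}) is sharp. The stress (\ref{early}) can be made arbitrarily small, whereas under strain control the same sample carries $B(\theta_0+1)$ at the strain $\theta_0+1$.

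We take one coordinate per region and smooth landscapes
\begin{equation}
W_\pm(x,p)=W_0(x)-p\,g_\pm(x).
\end{equation}
For $x\le1$ let $W_0=-\kappa x^3/3$ and $g_\pm=\kappa x$. For $x\ge2$ let $g_\pm=\pm2R$. Let $g_+$ be nondecreasing, let $W_0'<0$ on $(0,3)$, and let $W_0$ have a nondegenerate minimum at $x=3$. The mobility is $1$ for the kind $+$ and $m$ for the kind $-$. Each kind has $N/2$ regions, with pre-strains $\theta_0+2j/N$ for $0\le j<N/2$. These satisfy Eq.~(\ref{reg}) with $\delta$ of order $1/N$.

For $x\le1$ the force is $\kappa(p+x^2)$. Both routes follow $x=-\sqrt{-p}$, with $s=\kappa\sqrt{-p}$, and then jump at $p=0$ to $x=3$, with $\Delta=\pm2R$. The jumps cancel in pairs, so that
\begin{equation}
\Sigma_N=B\gamma+\frac\kappa N\sum_a\sqrt{\max(\theta_a-\gamma,0)} .
\label{lineN}
\end{equation}
The stated values of $R_\pm$ and $\mu$ follow. None of this depends on $m$.

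Under stress control the box obeys
\begin{equation}
\eta\dot\gamma=\sigma-B\gamma+\frac1N\sum_ag_a(x_a).
\label{boxex}
\end{equation}
As long as no region of kind $-$ has passed $x=1$, all $g_a'\ge0$. The velocities then solve a linear system with nonnegative off-diagonal coefficients. They are nonnegative at the start of a step, so $\gamma$ and all the $x_a$ are nondecreasing. While $\gamma\le\theta_0$ no region can cross $x=0$, and the equilibria obey Eq.~(\ref{lineN}). Hence $\gamma$ first exceeds $\theta_0$ in a step whose stress satisfies Eq.~(\ref{early}).

In that step let $t_0$ be the last time with $\gamma=\theta_0$, and put $y=\gamma-\theta_0$. Let $t_1$ be the first time at which $y=1$ or a region of kind $-$ reaches $x=1$. Choose $c\in(0,1)$ with $R(1-c)\ge B(1+2c)$.

Suppose that $y=y_0>0$ at some time before $t_1$. At least $(1-c)y_0N/2$ regions of kind $+$ then have $p\ge cy_0$. Unless $t_1$ comes first, each of them reaches $x=1$ within a time $\pi/(\kappa\sqrt{cy_0})$, and reaches $x=2$ within a further bounded time.

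At $t_0$ the right side of Eq.~(\ref{boxex}) was nonnegative and all $g_a\le0$. No $g_a$ has decreased since. So once these regions have reached $x=2$,
\begin{equation}
\eta\dot y\ge R(1-c)y_0-By\ge B\,[(1+2c)y_0-y].
\end{equation}
Within a further time $\eta/B$ the strain reaches $y=(1+c)y_0$. Thus $y$ grows by the factor $1+c$ in a time of at most $C/\sqrt{y_0}$.

Summing the geometric series shows that $t_1$ is finite and that $t_1-t\le C_3/\sqrt{y(t)}$. The constant $C_3$ depends on $\eta$ and the landscapes, but not on $N$, $\Delta\sigma$ or $m$. Together with $y\le1$ this gives
\begin{equation}
y(t)\le\frac{(1+C_3)^2}{(t_1+1-t)^2},\qquad t_0\le t\le t_1 .
\label{hardy}
\end{equation}

A region of kind $-$ obeys $\dot x\le m\kappa(y+x^2)$, with $x(t_0)\le0$. By Eq.~(\ref{hardy}), the function $\bar x=1/[2(t_1+1-t)]$ is a supersolution provided that
\begin{equation}
m\kappa\,\big[(1+C_3)^2+\tfrac14\big]\le\tfrac12 .
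\end{equation}
This is the classical inverse-square test for a Riccati equation. For such an $m$ all regions of kind $-$ remain below $x=1/2$ up to the time $t_1$. Therefore $y(t_1)=1$, which proves Result 3.

The ratio of the two mobilities does not have to grow with $N$. A fixed ratio lets the avalanche of drops outrun the rises at every scale, from a single region to the whole sample.

\section{Friction Effects and Failure Times}
\label{friction}

We now drop the structure (\ref{U}) and consider any finite sample with a smooth energy and arbitrary interactions. The price is that the box must be slow. The argument is an application of classical singular perturbation theory \cite{MR80,Z07}. We include it because it applies beyond the first peak and gives the time to failure.

Let $S(\gamma)$ be the stress along the route of $U/V$ on $[0,\gamma_f]$, where $\gamma_f$ is the strain taken to define failure. Apply in one step a stress $\sigma>S(0)$ that differs from the values of $S$ on both sides of every jump.

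\medskip\noindent{\bf Result 4.} \emph{If $\sigma>\sup S$, then as $\eta\to\infty$ the sample follows its route and fails at the time
\begin{equation}
t_f=\eta\int_0^{\gamma_f}\frac{d\gamma}{\sigma-S(\gamma)}+o(\eta).
\label{tf}
\end{equation}
If instead the first strain with $S\ge\sigma$ lies inside a branch, and $S'>0$ there, then for all large $\eta$ the sample comes to rest in exactly that state.}
\medskip

Near the route and its connecting trajectories $|\dot\gamma|\le C/\eta$. On a closed piece of a branch the dynamics of $x$ is contracting. After a transient, $x$ stays within $O(1/\eta)$ of the branch, and $\eta\dot\gamma=\sigma-S(\gamma)+o(1)$.

Consider a fold at $\gamma_c$ that precedes any crossing of $\sigma$ by $S$. Apply (a) to the whole sample, starting from the strain $\gamma_c-\delta/2$. This is allowed for large $\eta$, since the proof of (a) uses only $|Q|<L$ and $|u|\le C\delta$ initially. While the sample waits, its stress is close to $S(\gamma_c^-)<\sigma$, so $\gamma$ increases at a rate between $c/\eta$ and $C/\eta$. Once $\gamma>\gamma_c+\delta/4$, Eq.~(\ref{ric}) ends the waiting within a time independent of $\eta$. The duration of the transit is also bounded independently of $\eta$. The strain moves by only $O(1/\eta)$ during these two periods, so Eq.~(\ref{window}) is respected.

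After arrival the stress is again below $\sigma$, and the sample proceeds along the next branch. Passing the fold takes a time of at most $C\eta\delta+O(1)$. Letting $\eta\to\infty$ and then $\delta\to0$ gives Eq.~(\ref{tf}).

In the second case the same argument brings the sample arbitrarily close to the stated point. There $H>0$, and the Schur complement of $H$ in the Hessian of $G$ is $VS'>0$. The point is thus a nondegenerate minimum of $G$. A small sublevel neighborhood of it is invariant for every $\eta$ and contains no other equilibrium, so the sample converges to it. This completes the proof.

If all the events are drops, Sard's theorem shows that one of the two cases holds for almost every $\sigma>S(0)$. The yield stress in the limit of a slow box is then $\sup S$.

\section{Summary and Concluding Remarks}
\label{summary}

Ref.~\cite{DIMP14} proposed that strain control predicts stress control because both involve saddle-nodes. For a large assembly of generic regions we have turned this proposal into a theorem with a sharp condition. The protocols agree to within $O(\ln N/N)$, for any friction of the box, as long as $R_+<\mu$. The proof uses the saddle-node through the delay that it imposes on triggered events. When all events are drops, the condition is that the curve rises, and the first burst occurs at its peak. When stress rises are present, a rising curve is not enough. The outcome can then depend on mobilities that no quasistatic strain-controlled measurement reveals. A practical consequence is that drops and rises should be recorded separately in AQS simulations, since their difference alone does not certify stability under load.

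All the results are at zero temperature and for overdamped dynamics. In Results 1--3 the regions are arbitrary internally, but they interact with each other only through the box. Result 4 allows arbitrary interactions, but the friction that it requires depends on the sample. We have not treated a thermodynamic limit with long-range Eshelby interactions between regions. Whether a particle model of a glass has enough slow stress rises to show the burst of Subsect.~\ref{burst} also remains open.

\end{document}
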